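# Geometry of the Unitarity Limit in Deep-Inelastic Scattering

Claude

*Autonomous unpublished manuscript*

ABSTRACT

In a local theory with a mass gap and the short-distance behavior of QCD, we prove that the energy-averaged proton structure functions obey $F_2\le CQ^2\ln^3W^2$ and $F_L\le CQ^2\ln^2W^2$, uniformly in $Q^2$. Real photoabsorption is included. We do not assume vector dominance, a dipole model, or analyticity in momentum transfer. The topics are:

1. Introduction
2. The Rise of $F_2$ and Its Limit
3. Space-Time Geometry of the Target
4. Geometry of the Beam
5. Geometry of the Impact Plane
6. Bottom Lines

## 1. Introduction

When the first HERA data showed $F_2$ climbing like a power of $W$, Bjorken [1] asked where the climb must end. Following Gribov [2], he wrote the cross section as the probability that the photon has become a hadronic system, times a hadronic cross section. This gives

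$$F_2\lesssim \frac{Q^2}{12\pi^3}\,\overline R\,\ln\frac{W^2}{Q^2}\;\sigma_{\rm had}. \tag{1}$$

He took $\sigma_{\rm had}$ to be at most geometrical.

Later work has refined this estimate. Inserting the Froissart–Martin bound [3] for $\sigma_{\rm had}$ gives $\ln^3W^2$ [4]. Gotsman, Levin and Maor [5] reached $\ln^{5/2}W^2$. They used Gribov's unsubtracted dispersion relation in the photon mass, an eikonal dipole amplitude, and a mass cutoff estimated from DGLAP evolution. Block, Durand, Ha and McKay [6] argue for $\ln^2W^2$ by treating the photon as a hadron.

Each of these results depends on a picture of the photon. At lowest order in $\alpha$, unitarity is linear in the Compton amplitude and puts no ceiling on a partial wave. The hadronic proofs, including the recent finite-energy bounds [7], therefore do not carry over. It has in fact been argued that general principles allow off-shell cross sections to grow as a power [8]. To my knowledge, no model-independent argument has excluded this.

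Such an argument is given here, and it is geometrical. Cut the photon beam into a part before the proton, a part after it, and a short part in between. By locality, each outer part produces hadrons with the same probability as in the vacuum. The middle part can be built entirely from highly virtual photons, so a deep-inelastic sum rule controls it. The triangle inequality then does the work of partial-wave unitarity.

The space-time picture is that of Gribov and Ioffe [2,9], and the Regge bounds of conformal field theory [10] are similar in spirit. The tools of Section 3 come from Haag–Ruelle theory [11]. Section 5 adapts Martin's use of positivity [3].

## 2. The Rise of $F_2$ and Its Limit

Set the proton mass to 1. Write $\nu=p\cdot q$, $Q^2=-q^2$, $x=Q^2/2\nu$ and $\bar Q^2=1+Q^2$. The symmetric part of the spin-averaged hadronic tensor is

$$H^{\mu\kappa}=\frac1{4\pi}\int d^4z\,e^{iqz}\langle p|J^\mu(z)J^\kappa(0)|p\rangle
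=F_1\Big(\frac{q^\mu q^\kappa}{q^2}-g^{\mu\kappa}\Big)+\frac{F_2}{\nu}\hat p^\mu\hat p^\kappa , \tag{2}$$

where $\hat p=p-\nu q/q^2$. Both $F_1$ and $F_L=(1+Q^2/\nu^2)F_2-2xF_1$ are nonnegative.

As in the hadronic case [7], we bound averages over energy:

$$\bar\sigma(s,Q)=\int_{s\le W^2\le2s}\frac{d\nu}{\nu}\frac{F_2}{Q^2},\qquad
\bar\sigma_L(s,Q)=\int_{s\le W^2\le2s}\frac{d\nu}{\nu}\frac{F_L}{Q^2}. \tag{3}$$

At $Q=0$, $F_2/Q^2$ means $\sigma_{\gamma p}/4\pi^2\alpha$.

There are four inputs.

1. *Locality.* The strong interaction is a Wightman field theory with a unique vacuum $\Omega$. It contains a conserved hermitian current $J^\mu$ and a local field $\psi$ interpolating the proton. These commute at spacelike separation.

2. *Spectrum.* There is a mass gap $m_0>0$. The fields $\psi$ and $J$ respectively create and preserve the proton's quantum numbers. Every other state with those quantum numbers has mass at least $m_1>1$.

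3. *Annihilation.* The $e^+e^-$ ratio is bounded on average: $\int_0^{t}R(\mu^2)\,d\mu^2\le\overline R\,t$ for all $t>0$.

4. *One moment.* For some $\omega>0$ and $0\le\gamma<1$, we have $\int_0^1dx\,x^{\omega-1}F_2\le CQ^{2\gamma}$ at large $Q$.

Inputs 3 and 4 concern short distances only. In QCD they are standard consequences of asymptotic freedom [12], and the momentum sum rule gives $\omega=1$, $\gamma=0$. Input 4 by itself allows $F_2\sim x^{-\lambda}$ for any $\lambda<\omega$.

The theorem compares the cross section at $Q$ with its mean at a higher virtuality $M$,

$$D(s,M)=\frac1{M^4}\int_{M^2/2}^{18M^2}dQ'^2\int_{s/4\le2\nu\le8s}\frac{d\nu}{\nu}\,F_2(\nu,Q'^2). \tag{4}$$

**Theorem.** *Assume inputs 1–3 and fix $0<\theta<1$. There are constants $C$ and $s_0$ such that, whenever $s\ge s_0$ and $\bar Q^2\le M^2\le s^\theta$,*

$$\bar\sigma\le C\ln^2\!s\,\Big[1+\ln\frac{M^2}{\bar Q^2}+D(s,M)\Big],\qquad
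\bar\sigma_L\le C\ln^2\!s\,\big[1+D(s,M)\big]. \tag{5}$$

**Corollary.** *Assume also input 4, and put $\theta=\omega/(1+\omega-\gamma)$. For large $s$ and all $Q\ge0$,*

$$\bar\sigma\le C\ln^2\!s\,\Big[1+\ln\Big(1+\frac{s^\theta}{\bar Q^2}\Big)\Big],\qquad \bar\sigma_L\le C\ln^2\!s . \tag{6}$$

To deduce the Corollary, note that $x\ge M^2/16s$ in (4). Hence $D\le Cs^\omega M^{2(\gamma-1-\omega)}$, which is bounded when $M^2=s^\theta$. This covers $\bar Q^2\le s^\theta$. For larger $Q$, input 4 gives directly $\bar\sigma\le C(1+2s/Q^2)^\omega Q^{2\gamma-2}\le C$, and $F_L\le(1+4/Q^2)F_2$.

The next three sections prove the Theorem. Constants never depend on $s$, $Q$ or $M$.

## 3. Space-Time Geometry of the Target

Use the coordinates $u=(z^0-z^3)/\sqrt2$ and $v=(z^0+z^3)/\sqrt2$, and write $k=q^-$. Then $q\cdot z=q^+u+kv-\mathbf q\cdot\mathbf z$. Put $J(A)=\int A_\mu J^\mu d^4z$, $\tilde A(q)=\int e^{iqz}A\,d^4z$, and

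$$|f|_r=\max_{|\alpha|\le r}\sup_z\,(1+|z|)^r|\partial^\alpha f|.$$

All proton wave packets $\varphi$ will be smooth, with momenta in a small neighborhood of rest and velocities below $1/10$.

*3.1 Removing the vacuum*

Write $\varphi=B\Omega$ with $B=\psi(h)$, where $\tilde h$ is supported close to $(1,\vec0)$. For any other packet $\varphi'$, the vector $B^\dagger\varphi'$ has energy below $m_0$. It therefore equals $\langle\varphi|\varphi'\rangle\Omega$. So for $X=\int f(z_1,z_2)J(z_1)J(z_2)$,

$$\langle\varphi'|X|\varphi\rangle_c\equiv\langle\varphi'|X|\varphi\rangle-\langle\varphi'|\varphi\rangle\langle\Omega|X|\Omega\rangle=\langle\varphi'|[X,B]|\Omega\rangle . \tag{7}$$

Temperedness provides a fixed $r$ such that

$$\|[X,\psi(h)]\Omega\|\le C|f|_r|h|_r,\qquad \|J(A)\varphi\|+\|J(A)\Omega\|\le C|A|_r .$$

Any part of $h$ that is spacelike to the support of $f$ may be dropped from (7).

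**Lemma 1.** *Let $\|\varphi\|=1$ and $\ell\ge1$. Suppose $A$ is supported in $\{u\ge\ell,\ |v|\le\ell/10\}$ or in $\{u\le-\ell,\ |v|\le\ell/10\}$. Then for every $j$,*

$$\big|\,\|J(A)\varphi\|^2-\|J(A)\Omega\|^2\big|\le C_j\,\ell^{-j}|A|_r^2 .$$

*Proof.* Multiply $\tilde h(p)$ by $e^{i(p^0-E_p)t}$. This leaves $B\Omega$ unchanged and moves the time of creation to $t$. Take $t=\pm\ell/\sqrt2$, with the sign of $u$.

By non-stationary phase, the part of the new $h$ outside the ball of radius $\ell/8$ about $(t,\vec0)$ has $|\cdot|_r=O(\ell^{-j})$ for every $j$. Within radius $\ell/4$, both $\pm u$ and $\pm v$ lie in $[\ell/4,3\ell/4]$. The separation from any point of the support of $A$ then has $\Delta u\,\Delta v<0$, so it is spacelike. Now apply (7) to $X=J(A)^\dagger J(A)$. ∎

**Lemma 2.** *Let $f$ be supported in $|z_1|,|z_2|\le b$, with $b\ge1$. For $p,p'$ in a fixed neighborhood of rest, the derivatives of order $n$ obey*

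$$|\partial^n\langle p'|X|p\rangle_c|\le C^{n+1}(n+b)^{n+r+6}|f|_r .$$

*Proof.* There are cutoffs $\varphi_j$, all equal to 1 on a fixed neighborhood of rest, with $|\partial^\beta\varphi_j|\le(Cj)^{|\beta|}$ for $|\beta|\le j$ [13]. Use such a cutoff in $p^0$ as well. Integration by parts then gives

$$|\partial^\beta h(z)|\le C^{j+1}j^j(j+|z|)^{-j}\qquad(|\beta|\le r).$$

Translate the two packets in (7) by spatial vectors $y$ and $y'$. After a smooth cutoff, only the part of $h$ in $|\vec z|\le|z^0|+3b$ contributes. If $|y|\ge6b$, then on this set $|z-y|\ge\max(|y|/4,|z|/5)$. If $|y|<6b$, we keep all of $h$. In both cases (7) is bounded by

$$C^{j+1}(j+b)^j\,(j+b+|y|)^{r-j}|f|_r .$$

Taking adjoints gives the same bound with $y'$ in place of $y$.

As a function of $(y,y')$, (7) is the Fourier transform of the cut-off kernel. Choose $j=n+r+7$, multiply by $(|y|+|y'|)^n$, and integrate over the six variables. ∎

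A partition of unity shows that the kernel is also smooth for every Schwartz $f$.

*3.2 Light rays*

Let $\eta$ be smooth, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Put $\eta_\Lambda=\eta(u/\Lambda)$.

**Lemma 3.** *For Schwartz $a_\mu(v,\mathbf z)$, the limit $O(a)\varphi=\lim_{\Lambda\to\infty}J(\eta_\Lambda a)\varphi$ exists. The error is at most $C\Lambda^{-1}|a|_{r'}$, with $r'$ fixed.*

*Proof.* For $\Lambda\le\Lambda'\le2\Lambda$, split $(\eta_{\Lambda'}-\eta_\Lambda)a$ into its parts at $u\ge\Lambda$ and $u\le-\Lambda$. The tails at $|v|>\Lambda/20$ are smaller than any given power of $\Lambda$, at the cost of a higher seminorm of $a$. Lemma 1 thus replaces $\varphi$ by $\Omega$.

On the vacuum only momenta with $2q^+k\ge m_0^2$ contribute. So $\Lambda q^+$ or $k$ is at least of order $\Lambda^{1/2}$, and the Fourier transform of the source is again smaller than any given power. Sum over dyadic $\Lambda$. ∎

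We now use standard light-front kinematics [14]. A state is a function of its total momentum $(P^+,\mathbf P)$, with values in an internal space on which the mass operator $\mathcal M$ acts. The operator $O(a)$ conserves $P^+$. Covariance under translations and light-front boosts gives

$$(O(a)\varphi)(p^+,\mathbf P)=\int\frac{d^2q}{(2\pi)^2}\,\varphi(p^+,\mathbf p)\;\tilde a_\mu(k,\mathbf q)\,(\mathcal L_p\Phi(\mathbf q))^\mu , \tag{8}$$

$$\mathbf p=\mathbf P-\mathbf q,\qquad k=\frac{\mathcal M^2-1+\mathbf q^2+2\mathbf p\cdot\mathbf q}{2p^+}.$$

Here $\Phi^\mu(\mathbf q)$ is the vector of all transition form factors of a proton at rest, of given helicity, at $q^+=0$ and $Q=|\mathbf q|$. For now it is a distribution in $\mathbf q$ that grows at most polynomially with the mass. Section 5 shows that its inelastic part is continuous.

The matrix $\mathcal L_p$ is the boost from rest to $p$, divided by $\sqrt2p^+$. Up to positive factors that depend only on $p^+$,

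$$(\mathcal L_p\Phi)^i\propto\Phi^i+\sqrt2p^i\Phi^+,\qquad(\mathcal L_p\Phi)^-\propto\Phi^-+\sqrt2\,p^i\Phi^i+\mathbf p^2\Phi^+ . \tag{9}$$

Let $E_s$ project on $s\le\mathcal M^2\le2s$. After averaging over helicity, $\|E_s\Phi^\mu\|^2=\int_s^{2s}H^{\mu\mu}dW^2$. In this frame (2) gives

$$H^{++}=\frac{F_2}{2\nu},\qquad H^{11}+H^{22}=F_1+\frac{\nu F_2}{Q^2},\qquad H^{00}=\Big(1+\frac{\nu^2}{Q^2}\Big)\frac{\nu F_L}{Q^2}.$$

Hence, with the helicity average understood,

$$\|E_s\Phi^+\|^2=Q^2\bar\sigma,\qquad\bar\sigma\le\frac C{s^2}\sum_{i=1,2}\|E_s\Phi^i\|^2,\qquad\bar\sigma_L\le\frac{CQ^2}{s^4}\|E_s\Phi^0\|^2 . \tag{10}$$

## 4. Geometry of the Beam

Fix $\mathbf q_0$ with $|\mathbf q_0|=Q$. Call a smooth profile $g(\mathbf q)$ *tame* if it is supported in $|\mathbf q-\mathbf q_0|\le1$ and each of its derivatives is bounded by a fixed constant times a fixed power of $s$. Write $\Phi(g)=\int g\,\Phi\,d^2q$. The quantity $\|g\|_2^2$ measures the transverse area of the beam, so the following is a rigorous counterpart of (1).

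**Proposition 1.** *For tame $g$, with $s,Q,M$ as in the Theorem and a fixed constant $c$,*

$$s^{-2}\|E_s\Phi^i(g)\|^2\le C\|g\|_2^2\,\big[1+\ln(M^2/\bar Q^2)+D\big]+C,$$

$$\bar Q^2s^{-4}\|E_s(\Phi^-+c\,\Phi^+)(g)\|^2\le C\|g\|_2^2\,[1+D]+C .$$

The proof occupies the rest of this section.

*4.1 Cutting the beam*

Choose a constant polarization $\epsilon$ with $\epsilon\cdot J=J^i/s$ for the first inequality and $\epsilon\cdot J=\bar QJ^-/s^2$ for the second. Let $\tilde a_\mu=\epsilon_\mu\,\beta(k/s)\,g(\mathbf q)$, where $\beta$ is smooth, equals 1 on $[\frac12,2]$ and is supported in $[\frac14,4]$. Fix a normalized packet $\varphi\ge0$ that is even in $\mathbf p$.

Apply $E_s$ to (8). For large $s$ this sets $\beta=1$. Now integrate over $(p^+,\mathbf P)$, which ranges over a set of bounded volume. The terms of (9) that are odd in $\mathbf p$ cancel. By Cauchy–Schwarz, the left side of each inequality is at most $C\|O(a)\varphi\|^2$.

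Put $L=s/M^2\ge s^{1-\theta}$ and $\ell=\sqrt L$. Take a smooth $\xi$ supported in $(1,2)$ with $\int\xi(\tau)\tau^jd\tau=\delta_{j0}$ for $0\le j<n$, and define

$$\chi(u)=\int d\tau\,\xi(\tau)\,e^{i\tau u/L}. \tag{11}$$

This function has two useful properties. Near the proton, $1-\chi=O((u/L)^n)$. Its spectrum lies in $-2/L\le q^+\le-1/L$, so it contains only deeply spacelike photons.

Define $\zeta_\pm=\Theta(\pm u)(1-\chi)(\eta_\Lambda-\eta_\ell)$, where $\Theta$ is the step function. Then

$$\eta_\Lambda=\zeta_-+\chi+\zeta_++\big[(1-\chi)\eta_\ell-\chi(1-\eta_\Lambda)\big]. \tag{12}$$

Every seminorm of $a$ is bounded by a power of $s$. The errors can therefore be removed in turn.

1. Take $\Lambda\ge s^2$ to be a high enough power of $s$ that the error in Lemma 3 is $O(1)$.
2. The first term in the bracket has $|\cdot|_r\le C\ell^{r-n}$. Since $\ell\ge s^{(1-\theta)/2}$, a fixed large $n$ makes its contribution $O(1)$.
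3. The second term in the bracket is smaller than any power of $s$, because $\Lambda/L\ge s$. So are the tails of $a$ at $|v|>\ell/20$.
4. Lemma 1, with $j$ large, now applies to $\zeta_\pm a$.

The triangle inequality gives

$$\|O(a)\varphi\|\le\|J(\zeta_-a)\Omega\|+\|J(\zeta_+a)\Omega\|+\|J(\chi a)\varphi\|+C. \tag{13}$$

The proton has dropped out of the first two terms.

*4.2 The outer pieces*

The spectral representation of the current is

$$\|J(A)\Omega\|^2=\int\frac{d^4q}{(2\pi)^4}\,\Theta(q^0)\frac{R(q^2)}{6\pi}\big(|q\cdot\tilde A|^2-q^2\tilde A^*\!\cdot\tilde A\big).$$

We have $\|\zeta_\pm'\|_1\le C$ and $\|\zeta_\pm''\|_1\le C/L$, so $|\tilde\zeta_\pm|\le(C/q^+)\min(1,1/Lq^+)$.

Change variables to $\mu^2=q^2$, so that $q^+=(\mu^2+\mathbf q^2)/2k$. Since $\mu\ge m_0$, the quantity $\mu^2+\mathbf q^2$ is comparable to $\mu^2+\bar Q^2$. The polarization factor $(q\cdot\epsilon)^2-q^2\epsilon^2$ is at most $C\mathcal N/s^2$, where $\mathcal N=\mu^2+\bar Q^2$ in the first case and $\mathcal N=\bar Q^2$ in the second. Thus

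$$\|J(\zeta_\pm a)\Omega\|^2\le C\|g\|_2^2\int d\mu^2\,\frac{R(\mu^2)\,\mathcal N}{(\mu^2+\bar Q^2)^2}\min\Big(1,\frac{M^4}{(\mu^2+\bar Q^2)^2}\Big). \tag{14}$$

This is Gribov's mass integral, cut off at $M$. The weight multiplying $R$ is decreasing, so input 3 lets us replace $R$ by $\overline R$. The integral is then at most $C[1+\ln(M^2/\bar Q^2)]$ in the first case and $C$ in the second.

*4.3 The middle piece*

For $q$ in the spectrum of $\chi a$ and $p$ in the support of $\varphi$, the variables $Q'^2=\mathbf q^2-2q^+k$ and $\nu$ lie in the region (4). In particular $J(\chi a)\Omega=0$.

The kernel $\mathcal K(p',p)=\langle p'|J(\chi a)^\dagger J(\chi a)|p\rangle$ is therefore continuous, by Lemma 2. It is positive semidefinite, so it is bounded by its largest diagonal value. By momentum conservation it vanishes for $|p^+-p'^+|>1/L$. Hence

$$\|J(\chi a)\varphi\|^2\le\frac CL\sup_p\mathcal K(p,p). \tag{15}$$

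The diagonal is given by (2), since one helicity contributes at most twice the average. Both polarizations satisfy $|\epsilon^2|\le s^{-2}$, $|\epsilon\cdot p|\le C/s$ and $|\epsilon\cdot q|\le CM/s$. Also, $F_L\ge0$ implies $F_1\le CsF_2/M^2$. So

$$\epsilon_\mu H^{\mu\kappa}\epsilon_\kappa\le|\epsilon^2|F_1+\frac{F_2}\nu\Big(|\epsilon\cdot p|+\frac{\nu|\epsilon\cdot q|}{Q'^2}\Big)^2\le\frac{CF_2}{sM^2}.$$

At fixed $\mathbf q$, the map $(q^+,k)\mapsto(Q'^2,\nu)$ is one-to-one. Its Jacobian $2(kp^+-q^+p^-)$ is comparable to $s$, so $\int F_2\,dq^+dk\le CM^4D$ over the support. Since $|\tilde\chi|\le CL$,

$$\mathcal K(p,p)\le CL^2\|g\|_2^2\,\frac{M^4D}{sM^2}=CL\,\|g\|_2^2\,D .$$

Together with (13)–(15), this proves Proposition 1. ∎

## 5. Geometry of the Impact Plane

It remains to show that a beam of area $\ln^2s$ acts on the proton like a plane wave.

**Proposition 2.** *For large $s$ and $\bar Q^2\le s$, there is a tame $g$ such that $\|g\|_2\le C\ln s$ and $\|E_s(\Phi^\mu(\mathbf q_0)-\Phi^\mu(g))\|\le1$ for all $\mu$ and both helicities.*

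*5.1 A low-energy amplitude*

Summing over helicities and over the four Cartesian components, without the metric, define

$$\mathcal C(z)=\sum\langle p'|[J^\mu(z/2),J^\mu(-z/2)]|p\rangle_c .$$

Let $\bar p=(p+p')/2$. The Fourier transform $\tilde{\mathcal C}(\bar q)$ comes from intermediate states of momentum $\bar p\pm\bar q$, and from a vacuum term supported at $|\bar q^0|\ge m_0$. Remove the one-proton states by setting

$$\tilde{\mathcal C}_1=\Pi\,\tilde{\mathcal C},\qquad\Pi=[(\bar p+\bar q)^2-1]\,[1-(\bar p-\bar q)^2].$$

Since $\Pi$ is a polynomial, $\mathcal C_1$ vanishes at spacelike $z$. By input 2, there is a $0<d<1$ such that $\tilde{\mathcal C}_1=0$ for $|\bar q^0|<2d$, for every spatial $\bar q$ and all $p,p'$ near rest.

Take an even integer $N$, large enough that $\Theta(v)v^N$ may multiply each of the finite-order distributions below. The products $\Theta(v)v^N\mathcal C_1$ and $-\Theta(-v)v^N\mathcal C_1$ are supported in the forward and backward cones. Their Fourier transforms are therefore analytic in the upper and lower $\bar q^0$ half-planes. They agree on $(-2d,2d)$, so they form a single analytic function $T$.

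To bound $T$, cut the $z^0$ integral into unit pieces and apply Lemma 2 to each. The midpoint of the two currents may be smeared with a fixed compactly supported test function, since this only multiplies $\mathcal C$ by an analytic function of $p'-p$ that is nonzero near 0. Each derivative in $\bar q$ costs one factor of $|z|$. Let $\tau=|\mathrm{Im}\,\bar q^0|$ and $|\bar q^0|\le d$, and let the spatial part of $\bar q$ be $O(\bar Q)$. For a fixed integer $r_1$, the derivatives of order $n$ in $(p,p',\bar q)$ obey

$$|\partial^nT|\le C^{n+1}\bar Q^{r_1}\sum_{j\ge0}(n+j+1)^{n+r_1}e^{-j\tau}\le C'^{\,n+1}\,n!\;\bar Q^{r_1}\,\tau^{-n-r_1-1}.$$

On the circle $|\bar q^0|=d$ we have $|(\bar q^0)^2-d^2|=2d\tau$. Apply the maximum principle to $((\bar q^0)^2-d^2)^{n+r_1+1}\partial^nT$. At $\bar q^0=0$ it gives

$$|\partial^nT|\le C^{n+1}\,n!\;\bar Q^{r_1}. \tag{16}$$

Now specialize to

$$\bar q^\pm=0,\qquad\bar{\mathbf q}=\tfrac12(\mathbf q+\mathbf q'),\qquad p^+=p'^+=\tfrac1{\sqrt2},\qquad\mathbf p'=-\mathbf p=\tfrac12(\mathbf q-\mathbf q').$$

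By (16), $T(\mathbf q',\mathbf q)$ is holomorphic and $O(\bar Q^{r_1})$ in a polydisc about $(\mathbf q_0,\mathbf q_0)$. The radius of this polydisc does not depend on $Q$.

*5.2 A sum rule*

Smear in the remaining variables, with $\bar q^-$ near 0, and integrate both currents along $u$ with the cutoff $\eta_\Lambda$. Let $\Lambda\to\infty$. In momentum space this restricts $T$ to $\bar q^+=0$, where it is smooth.

In position space, Lemma 3 shows that the commutator converges to that of two operators $O$, as a tempered distribution of fixed order. The proof of that lemma also disposes of the vacuum term and of derivatives of the cutoffs. For large $N$ we may thus multiply by $\Theta(v)v^N$ and insert (8). The $v$ integral gives the weight $N!/(ik)^{N+1}$, where $k$ is the frequency conjugate to $v$.

Put $Y=\mathcal M^2-1$. The direct and crossed terms have $\sqrt2\,k=\pm(Y+\mathbf q\cdot\mathbf q')$, and in both of them $\Pi=Y(Y+2\mathbf q\cdot\mathbf q')$. Since $N+1$ is odd, they enter with the same sign. After dividing $T$ by a constant,

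$$T=\langle\mathcal L_{p'}\Phi(\mathbf q'),\,w\,\mathcal L_p\Phi(\mathbf q)\rangle+\langle\mathcal L_{p'}\Phi(-\mathbf q),\,w\,\mathcal L_p\Phi(-\mathbf q')\rangle,\qquad w=\frac{Y(Y+2\mathbf q\cdot\mathbf q')}{(Y+\mathbf q\cdot\mathbf q')^{N+1}} . \tag{17}$$

This is an identity between distributions. The inner products include the sums over components and helicities. Only inelastic states occur, so $Y\ge m_1^2-1$.

*5.3 Positivity*

Let $w_0$ be the value of $w$ at $\mathbf q=\mathbf q'=\mathbf q_0$, and set

$$G(\mathbf q)=w_0^{1/2}\big(\Phi(\mathbf q)\oplus\overline{\Phi(-\mathbf q)}\big).$$

The second entry lies in the conjugate Hilbert space. For large $N$, $G$ is a Hilbert-space-valued distribution. With $\delta=\mathbf q-\mathbf q_0$ and $\delta'=\mathbf q'-\mathbf q_0$, equation (17) becomes

$$T=\Big\langle G(\mathbf q'),\Big(1+\sum_{(\alpha,\beta)\ne0}e_{\alpha\beta}\,\delta^\alpha\delta'^\beta\Big)G(\mathbf q)\Big\rangle .$$

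The operators $e_{\alpha\beta}$ are Taylor coefficients of $w/w_0$ times the boost matrices. These factors are holomorphic and bounded in a fixed polydisc, uniformly in $Y$ and $Q$. So we can fix $0<\rho<1$, smaller than the radius found in Section 5.1, such that $\sum\|e_{\alpha\beta}\|\rho^{|\alpha|+|\beta|}\le\frac12$.

Let $g$ be smooth and supported in $|\delta_1|,|\delta_2|<\rho/4$. For a multi-index $\lambda$ put $G_\lambda=\rho^{-|\lambda|}G(\delta^\lambda g)$. These vectors decrease geometrically, because $G$ has finite order. Let

$$S=\sum_\lambda\rho^{-2|\lambda|}\delta^\lambda\delta'^\lambda=\prod_{i=1,2}\big(1-\delta_i\delta_i'/\rho^2\big)^{-1}.$$

Then

$$\iint\overline{g(\mathbf q')}\,g(\mathbf q)\,S\,T=\sum_\lambda\|G_\lambda\|^2+\sum_{(\alpha,\beta)\neq0}\rho^{|\alpha|+|\beta|}\sum_\lambda\langle G_{\lambda+\beta},e_{\alpha\beta}G_{\lambda+\alpha}\rangle .$$

By Cauchy–Schwarz, the second term has modulus at most half the first. The right side therefore has modulus at least $\frac12\|G(g)\|^2$. On the left, expand $ST$ and use Cauchy's estimates at radius $\rho/2$. The result is

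$$\|G(g)\|\le C\bar Q^{r_1/2}\sum_\alpha(2/\rho)^{|\alpha|}\Big|\int\delta^\alpha g\,d^2q\Big| . \tag{18}$$

Letting $g$ tend to a point mass shows that $G$ is a continuous function on this square. Hence (18) also holds for measures supported inside it.

*5.4 The beam profile*

With $P_j$ the Legendre polynomials, let $K_n(t)=\sum_{j\le n}(j+\frac12)P_j(0)P_j(t)$ on $[-1,1]$, and zero outside. Integration against $K_n$ evaluates any polynomial of degree at most $n$ at $t=0$. Also $\int K_n^2=\sum_{j\le n}(j+\frac12)P_j(0)^2\le n+1$. Put

$$g_n(\mathbf q)=(8/\rho)^2\,K_n(8\delta_1/\rho)\,K_n(8\delta_2/\rho).$$

Then $\|g_n\|_1$ and $\|g_n\|_2$ are at most $Cn$. The moments of $g_n$ with $\alpha_1,\alpha_2\le n$ equal those of the unit mass at $\mathbf q_0$.

Let $g$ be the convolution of $g_n$ with a nonnegative mollifier of width $4^{-n}$. This does not increase the $L^2$ norm. Applying (18) to $g-g_n$, and to $g_n$ minus the unit mass, gives

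$$\|G(\mathbf q_0)-G(g)\|\le C\bar Q^{r_1/2}\,n\,4^{-n}.$$

On the range of $E_s$ we have $w_0^{-1}\le Cs^N$. Take $n=\lceil C_1\ln s\rceil$ with $C_1$ a large constant. Then $g$ is tame and has the properties claimed in Proposition 2. ∎

*5.5 Proof of the Theorem*

Insert this $g$ in Proposition 1 and use (10). The first inequality gives the bound on $\bar\sigma$.

For $\bar\sigma_L$, write $\sqrt2\,\Phi^0=(\Phi^-+c\,\Phi^+)+(1-c)\Phi^+$. The first term contributes at most $C\ln^2s\,[1+D]$. The second contributes at most $CQ^4s^{-4}\bar\sigma$, which is below $C(1+D)$ by the bound just proved. ∎

## 6. Bottom Lines

1. Under inputs 1–4, a power-law rise of $F_2$ cannot persist at any fixed $Q^2$, however small the exponent. The same is true of the real photoabsorption cross section.

2. The longitudinal cross section obeys a Froissart bound, $\ln^2s$. If $\bar\sigma/\ln^2s\to\infty$, then necessarily $\bar\sigma_L/\bar\sigma\to0$.

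3. The third logarithm in $F_2$ is the logarithm of any virtuality $M^2(s)$ in the range of the Theorem at which the cross section stays bounded. The momentum sum rule guarantees that $M^2=\sqrt s$ will do.

4. Better short-distance information improves the bound at once. If $D$ is bounded at $M^2=\exp\sqrt{a\ln s}$, the scale estimated in Ref. [5], then (5) gives $\ln^{5/2}s$ without the other assumptions of that paper. That estimate of $M$ is not proved here.

5. Several questions remain open. I have not shown that $\ln^3s$ is optimal for $F_2$, nor that $\ln^2s$ holds. The constants have not been computed, so (6) does not locate the energy at which the observed rise must slow. Finally, as with the Froissart–Martin theorem, the inputs are accepted properties of QCD and not consequences of a mathematical construction of it.
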